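\documentclass[11pt,a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PoAmax}{\operatorname{PoA}_{\max}}
\newcommand{\PoAsum}{\operatorname{PoA}_{\mathrm{sum}}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\one}{\mathbf 1}
\newcommand{\MaxBD}{\textup{\textsc{MaxBD}}}
\newcommand{\SumBD}{\textup{\textsc{SumBD}}}

\title{The price of anarchy in bounded-distance\\
network creation games is polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bounded-distance network creation game, each player buys as few edges
as it can while keeping its eccentricity at most $R$. For $R\ge3$, the best
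known lower bound on the price of anarchy was $2$. We prove a polynomial
lower bound for every fixed $R\ge3$, and show that for fixed $R\ge4$ the
price of anarchy is $n^{1/(\log_2R+O(1))}$. If $R$ grows with $n$, it stays
bounded exactly when $R=n^{\Omega(1)}$. The equilibria are built over
Hanoi-type graphs, in which any few vertices leave some target at maximum
distance from all of them. A variant gives $n^{\Omega(1/\log R)}$ for the
game that bounds the average distance, for
$5\le R\le2^{(1-\delta)\sqrt{\log_2n}}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bil\`o, Gual\`a and Proietti~\cite{BGP} turned the distance cost of the
network creation game of Fabrikant et al.~\cite{Fabrikant} into a hard
constraint. A player minimises the number of edges it buys, subject to a
bound $R$ on its eccentricity (\MaxBD) or on its average distance (\SumBD).
For \MaxBD{} with $R\ge3$ they placed the price of anarchy between $2$ and
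$O(n^{1/(\lfloor\log_3R\rfloor+1)})$. To our knowledge it has remained open
whether it is bounded. We show that it is not, and determine its exponent
asymptotically.

\begin{theorem}\label{thm:max}
There are absolute constants $c,C>0$ such that, for all $n\ge3$ and $R\ge4$,
\[
 \PoAmax(n,R)\ge\frac{c}{\log R}\,
 \max\bigl\{n^{1/(\log_2R+C)},\ \log n\bigr\},
\]
and $\PoAmax(n,3)\ge cn^{1/3}$ for infinitely many $n$.
\end{theorem}

Proposition~\ref{prop:upper} improves the base of the logarithm in the upper
bound from $3$ to $2$. Hence, for fixed $R\ge4$ and large $n$,
\[
 \PoAmax(n,R)=n^{1/(\log_2R+O(1))}.
\]
With the upper bound of~\cite{BGP}, the theorem also shows that for$R=R(n)\ge4$ the price of anarchy is bounded if and only if
$\log R=\Omega(\log n)$.

For \SumBD, the lower bound in~\cite{BGP} is again a constant. The upper
bound has the form $n^{O(1/\log R)}$, and is constant once
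$R=2^{\omega(\sqrt{\log n})}$. Both have the right order in the exponent.

\begin{theorem}\label{thm:sum}
There are absolute constants $c,C>0$ such that, for all $n\ge3$ and $R\ge5$,
\[
 \PoAsum(n,R)\ge\frac{c\,n^{1/(2\log_2R+C)}}{\sqrt{R\log R}}.
\]
For fixed $\delta>0$ and $R\le2^{(1-\delta)\sqrt{\log_2n}}$, this is
$n^{\Omega(1/\log R)}$.
\end{theorem}

The main idea comes from Schlegel's lower bound for the max-distance
game~\cite{Schlegel}. He starts from the Hanoi-type graphs of Lavrov, Loh and
Messegu\'e~\cite{LLM}, inserts vertices that buy all the edges, and refutes
every deviation with a \emph{fresh target}: a vertex that is maximally far
from everything the deviator touches. Each of his buyers needs two edges, one
for each side of a double cover. Here the social cost is the number of edges,
so a buyer must need many. We replace the two sides by $t$ \emph{classes} of
targets, arranged so that no vertex serves more than one class in full. The
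new ingredient is a bounded system of \emph{marks}, which lets a shortest
path remember the class through which it started.

Section~\ref{sec:construction} builds the graph for $R\ge5$, and
Section~\ref{sec:equilibrium} derives both theorems from it.
Appendix~\ref{app:hanoi} proves what we need about Hanoi graphs, and
Appendix~\ref{app:small} treats $R=3$ and $R=4$.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
$R$ & lower bound in \cite{BGP} & lower bound here & upper bound\\
\midrule
$2$ & $\Omega(\sqrt n)$ & & $O(\sqrt{n\log n})$\\
$3$ & $2$ & $\Omega(n^{1/3})$ & $O(\sqrt n)$\\
fixed, $\ge4$ & $2$ & $n^{1/(\log_2R+O(1))}$
 & $n^{1/(\lfloor\log_2R\rfloor+1)+o(1)}$\\
$n^{o(1)}$ & $2$ & $\Omega(\log n/\log R)$ & $n^{O(1/\log R)}$\\
$n^{\Omega(1)}$ & & & $O(1)$\\
\bottomrule
\end{tabular}
\caption{The price of anarchy of \MaxBD. The upper bound in the third row is
Proposition~\ref{prop:upper}; the other upper bounds are from~\cite{BGP}. The
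new bound for $R=3$ holds along a sequence of values of $n$.}
\label{tab:regimes}
\end{table}

\section{Model and upper bounds}\label{sec:prelim}

Let $V$ be a set of $n\ge3$ players and $R\ge2$ an integer. Each player $v$
picks a set $s_v\subseteq V\setminus\{v\}$ and buys the edges from $v$ to its
members. Let $G$ be the resulting undirected graph. Player $v$ is
\textbf{feasible} if
\[
 \max_w d_G(v,w)\le R\quad\text{in }\MaxBD,\qquad
 \sum_w d_G(v,w)\le Rn\quad\text{in }\SumBD.
\]
A feasible player pays $|s_v|$, and an infeasible one pays $\infty$. Buying
all $n-1$ edges is always feasible. So a profile is a \textbf{pure Nash
equilibrium} exactly when every player is feasible and none can stay feasible
with a smaller set, chosen anywhere in $V$. The social cost is
$\SC=\sum_v|s_v|$. A star bought by its centre is both an optimum and an
equilibrium. The price of anarchy, written $\PoAmax(n,R)$ or $\PoAsum(n,R)$,
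is thus the largest equilibrium value of $\SC/(n-1)$, and is at least $1$.

A set is \textbf{$r$-dominating} if every vertex is within distance $r$ of
it. Let $\gamma$ be the least size of an $(R-1)$-dominating set in an
equilibrium graph of \MaxBD. As observed in~\cite{BGP},
\begin{equation}\label{eq:dom}
 \SC\le(\gamma+1)(n-1).
\end{equation}
Indeed, take a shortest-path forest rooted at such a set. Any player stays
feasible if it buys edges to the roots and keeps only its own forest edges.
We bound $\gamma$ by the iteration that Cairo, Grossi and Rizzi~\cite{CGR}
use to approximate the diameter.

\begin{proposition}\label{prop:upper}
For $R\ge2$ and $i=\lfloor\log_2R\rfloor$, we have
$\PoAmax(n,R)\le2+n^{1/(i+1)}\ln n$.
\end{proposition}

\begin{proof}
Assume $g=\gamma-1\ge1$, and put $\rho=(\ln n)/g$. Let $W$ be $r$-dominating,
with $r\le R-1$. Some ball $B(v,R-1)$ contains at most $\rho|W|$ members of
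$W$. Otherwise $g$ random members of $W$ would miss any given ball with
probability less than $1/n$, and some $g$ vertices would be
$(R-1)$-dominating.

The set $W'=W\cap B(v,R-1)$ is $(2r+1)$-dominating. To see this, take any
vertex $u$, and let $y$ be the vertex of a shortest $v$--$u$ path at distance
$\min\{d_G(v,u),R-1-r\}$ from $v$. Then $d_G(y,u)\le r+1$, and a member of
$W$ within distance $r$ of $y$ belongs to $W'$.

Starting from $W=V$ and $r=0$, after $i$ steps we have a
$(2^i-1)$-dominating set of size at most $n\rho^i$. Since $2^i\le R$, this
gives $g<n\rho^i$, so $g^{i+1}<n(\ln n)^i$. Now apply \eqref{eq:dom}.
\end{proof}

\section{The construction}\label{sec:construction}

Throughout this section, $R\ge5$ and $t\ge5$ are integers, and $D=R-4$.

\subsection{Frames, classes and buyers}

A \textbf{frame} is a graph $H$ of diameter at most $D$, together with a
finite alphabet $\mathcal A$ and a vertex $z_p$, called a \textbf{pole}, for
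each symbol $p\in\mathcal A$. It is \textbf{$t$-fresh} if, for any set of at
most $t$ vertices, there are more than $4t$ symbols whose poles are at
distance $D$ from all of them. Our main frames are the following.

\begin{lemma}[Hanoi frames]\label{lem:hanoi}
Let $a\ge3$ and $k=\lceil\log_2(D+1)\rceil$. There is a frame $H_{a,D}$ with
$a$ symbols, at most $a^k$ vertices and maximum degree less than $2a$, in
which each vertex is at distance exactly $D$ from all but at most $k$ poles.
\end{lemma}

The proof is in Appendix~\ref{app:hanoi}. In particular, $H_{a,D}$ is
$t$-fresh when $a\ge(k+5)t$.

Fix a frame $H$. The \textbf{targets} are the elements of
$U=\mathcal A\times[t]$, and \textbf{class $j$} is
$U_j=\mathcal A\times\{j\}$. For $w\in V(H)$, define a function on $U$ by
\[
 b_w(p,j)=D-d_H(w,z_p)\in[0,D].
\]
A \textbf{label} is a pair $\sigma=(w,\mu)$ of a \textbf{position}
$w\in V(H)$ and a function $\mu\colon U\to\mathbb Z_{\ge0}$. It
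\textbf{marks} the targets at which $\mu>0$. Put
\[
 f_\sigma=b_w+\mu,\qquad \sigma^-=(w,\max\{\mu-1,0\}),
\]
where maxima of functions are pointwise. The label is \textbf{light} if
$\mu\le3$ and the numbers of targets with $\mu\ge1$, $\mu\ge2$ and $\mu\ge3$
are at most $4$, $2$ and $1$, respectively.

Every vertex $v$ of our graph $G$ will have a label $\sigma$, and will
\textbf{carry} at most one class. Its \textbf{level function} is
\[
 \lambda_v=\max\{f_\sigma,\one_{U_j}\}\quad\text{if $v$ carries class $j$},
 \qquad \lambda_v=f_\sigma\quad\text{otherwise}.
\]
One should think of $R-\lambda_v(e)$ as the distance from $v$ to the target
$e$. Two vertices are \textbf{compatible} if their positions are equal or
adjacent in $H$ and their level functions differ by at most $1$ at every
target. There are four kinds of vertices. In their description, $\sigma$ and
$\tau$ range over light labels.
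\begin{enumerate}
\item A \textbf{hub} is a pair $(\sigma,j)$. It has label $\sigma$, carries
class $j$ and buys nothing.
\item A \textbf{relay} is a tuple $(\sigma,j,y,\tau)$. It has label $\sigma$
and carries class $j$. We require that $y$ is a hub compatible with the relay
and carrying a class other than $j$, and that the positions of $\sigma$ and
$\tau$ are equal or adjacent. The relay buys edges to $y$ and to the hubs
$(\sigma^-,i)$ for the $t-2$ classes $i$ carried by neither itself nor $y$.
\end{enumerate}
Hubs and relays are the \textbf{carriers}. A hub \textbf{accepts} every
label. The relay $(\sigma,j,y,\tau)$ accepts $\tau$, and also every label
that has the position of $\sigma$ and, outside $U_j$, marks only targets
marked by $\sigma$.
\begin{enumerate}\setcounter{enumi}{2}
\item A \textbf{connector} is a triple $(\sigma,x,x')$. It has label $\sigma$
and carries no class. We require that $x$ and $x'$ are carriers of different
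classes, both compatible with the connector and both accepting $\sigma$. The
connector buys edges to $x$, to $x'$ and to the hubs $(\sigma^-,i)$ for the
other $t-2$ classes $i$.
\item A \textbf{terminal} for the target $e=(p,j)$ has label
$\sigma_e=(z_p,4\cdot\one_{\{e\}})$ and carries no class. It buys edges to
the hubs $(\sigma_e^-,i)$ for all $t$ classes $i$.
\end{enumerate}
The graph $G$ contains all hubs, relays and connectors, and any positive
number of terminals for each target. It may also contain duplicates of a
connector, with the same label and purchases. Relays, connectors and
terminals are the \textbf{buyers}. For a buyer with label $\sigma$, the hubs
$(\sigma^-,i)$ in the lists above are its \textbf{default} neighbours. Note
that nobody buys an edge to a connector or a terminal, and that only
connectors buy edges to relays.

Let $n_0$ count the hubs, relays and connectors, without duplicates. Each is
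specified by at most seven labels and four classes, and each position after
the first is equal or adjacent to an earlier one. A position has at most
$(1+3|U|)^4$ light labels. So if $H$ has maximum degree $\Delta$, then
\begin{equation}\label{eq:size}
 |U|\le n_0\le|V(H)|\,\bigl((\Delta+1)|U|\bigr)^{C_0}
\end{equation}
for an absolute constant $C_0$.

\subsection{Distances and fresh targets}

We use the following observation twice. If two nonnegative functions on $U$
differ by at most $1$ everywhere, they still do so after either is replaced
by its maximum with some $\one_{U_i}$.

\begin{lemma}[Levels]\label{lem:levels}
Adjacent vertices of $G$ are compatible. The distance from a vertex $v$ to a
terminal for $e$ is at least $R-\lambda_v(e)$.
\end{lemma}

\begin{proof}
For default neighbours, use $0\le f_\sigma-f_{\sigma^-}\le1$ and the
observation. The other edges join compatible vertices by definition. A
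terminal for $e$ has level $D+4=R$ at $e$, and this level changes by at most
$1$ along an edge.
\end{proof}

\begin{lemma}[Routes]\label{lem:routes}
Let $x$ be a carrier, $x'$ a hub and $T\in\{R-2,R-1\}$. Suppose that
$|\lambda_x-\lambda_{x'}|\le T$ at every target. If $x$ is a relay of class
$j$, suppose also that $x'$ marks only targets in $U_j$. Then $G$ has an
$x$--$x'$ walk of length $T$ that does not rely on default purchases.
\end{lemma}

\begin{proof}
Let $(w,\mu)$ and $(w',\mu')$ be the labels of $x$ and $x'$, and put
$f=b_w+\mu$ and $f'=b_{w'}+\mu'$. Since $T-2\ge D$, there are vertices
$w_0,\dots,w_T$ of $H$, consecutive ones equal or adjacent, with $w_0=w_1=w$
and $w_{T-1}=w_T=w'$. For $0<s<T$, define $\sigma_s=(w_s,\mu_s)$ by
\begin{equation}\label{eq:route}
 f_{\sigma_s}=\max\{b_{w_s},\ f-s,\ f'-(T-s)\}.
\end{equation}
We have $d_H(w,w_s)\le s-1$, and therefore $f-s\le b_{w_s}+\mu-1$. The same
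holds at the other end, so
\begin{equation}\label{eq:marks}
 0\le\mu_s\le\max\{0,\ \mu-1,\ \mu'-1\}.
\end{equation}
Thus $\mu_s\le2$, at most $1+1$ targets have $\mu_s=2$, and at most $2+2$
are marked. Hence $\sigma_s$ is light.

Each term of \eqref{eq:route} changes by at most $1$ from $s$ to $s+1$, so
$f_{\sigma_s}$ does too. At the first step,
$f_{\sigma_1}\ge\max\{f-1,0\}\ge\lambda_x-1$. In the other direction, the
first two terms of \eqref{eq:route} are at most $f\le\lambda_x$, and the
third is at most $\lambda_{x'}-T+1\le\lambda_x+1$. So
$|f_{\sigma_1}-\lambda_x|\le1$, and symmetrically
$|f_{\sigma_{T-1}}-\lambda_{x'}|\le1$. By the observation, vertices with
these labels are consecutively compatible, whichever classes they carry.

Put $v_0=x$ and $v_T=x'$. For each even $s$ with $0<s<T$ we take a carrier
$v_s$ with label $\sigma_s$. Choose their classes $j_s$ so that successive
carriers, including $x$ and $x'$, carry different classes. This is possible
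because $T\ge3$ and $t\ge3$. Let $v_s$ be the hub $(\sigma_s,j_s)$ if
$s<T-1$, and the relay $(\sigma_s,j_s,x',\sigma_{s-1})$ if $s=T-1$. For each
odd $s<T$, let $v_s$ be the connector $(\sigma_s,v_{s-1},v_{s+1})$.

It remains to check acceptance. A relay $v_{T-1}$ accepts $\sigma_{T-2}$ by
definition. If $x$ is a relay of class $j$, then it accepts $\sigma_1$,
because $w_1=w$ and, by \eqref{eq:marks}, every target marked by $\sigma_1$
is marked by $x$ or lies in $U_j$. So $v_0,\dots,v_T$ is a walk in $G$.
\end{proof}

\begin{lemma}[Distances in $G$]\label{lem:diameter}
A carrier of class $j$ is within distance $R-1$ of every terminal for a
target in $U_j$. The diameter of $G$ is at most $R$.
\end{lemma}

\begin{proof}
The levels of a carrier lie in $[0,R-1]$. The value $R-1=D+3$ requires
$\mu=3$, so it occurs at one target at most.

Let $x$ carry class $j$, and let $v$ be a terminal for $e\in U_j$. If $x$ has
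level $R-1$ at some target, let $i$ be the class of that target. Otherwise
choose $i$ arbitrarily. The neighbour $x'=(\sigma_e^-,i)$ of $v$ marks only
$e$, and has level $R-1$ only at $e$. Wherever one of $x,x'$ has level $R-1$,
the other has level at least $1$, because of the class it carries. So
Lemma~\ref{lem:routes} applies with $T=R-2$, and $d_G(x,v)\le R-1$.

For the diameter there are three cases.
\begin{enumerate}
\item Any two hubs are within distance $R-1$, by Lemma~\ref{lem:routes}.
Every buyer is adjacent to a hub, so it is within distance $R$ of all hubs.
\item Two buyers, neither a terminal, have default neighbours whose levels
are at most $R-2$. These are within distance $R-2$ of each other, by
Lemma~\ref{lem:routes}.
\item For every $j$, a buyer either carries class $j$ or has a neighbour that
does. By the first claim it is within distance $R$ of every terminal.\qedhere
\end{enumerate}
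\end{proof}

Now let a buyer $u$ deviate to a set $S$, with $|S|\le t-1$, and with
$|S|\le t-2$ if $u$ is a relay. Let $\Sigma$ consist of the labels of $u$ and
of the members of $S$, together with $\tau$ if $u$ is a relay
$(\sigma,j,y,\tau)$. Then $|\Sigma|\le t$. Call a symbol $p$ \textbf{fresh}
if $z_p$ is at distance $D$ from every position in $\Sigma$ and no label in
$\Sigma$ marks a target of the form $(p,i)$. The labels in $\Sigma$ mark at
most $4t$ targets. Hence a $t$-fresh frame always has a fresh symbol, and in
$H_{a,D}$ all but at most $(k+4)t$ symbols are fresh.

\begin{lemma}[Fresh targets]\label{lem:fresh}
Let $p$ be fresh. After the deviation, the distance from $u$ to any terminal
for $(p,i)$ is
\begin{enumerate}
\item at least $R-1$ if $u$ carries class $i$;
\item at least $R$ if $u$ does not carry class $i$;
\item at least $R+1$ if neither $u$ nor any member of $S$ carries class $i$.
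\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=(p,i)$. The terminal is not $u$, since $u$ does not mark $e$. A
shortest path from $u$ goes to a neighbour $y$ and then uses only edges of
$G$. By Lemma~\ref{lem:levels}, its length is at least $R+1-\lambda_y(e)$.

If $y\in S$, then $\lambda_y(e)$ is $1$ if $y$ carries class $i$, and $0$
otherwise. If $y\notin S$, then $y$ buys an edge to $u$. So $u$ is a relay,
say of class $j$, and $y$ is a connector whose label $u$ accepts. The
position of $y$ occurs in $\Sigma$, and any target outside $U_j$ marked by
$y$ is marked in $\Sigma$. Thus $\lambda_y(e)=0$ if $i\ne j$. If $i=j$,
compatibility gives $\lambda_y(e)\le\lambda_u(e)+1=2$.
\end{proof}

\section{Equilibrium and price of anarchy}\label{sec:equilibrium}

\begin{theorem}\label{thm:equilibrium}
If the frame is $t$-fresh, then the purchases that define $G$ form a pure
Nash equilibrium of \MaxBD{} with bound $R$.
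\end{theorem}

\begin{proof}
Every player is feasible by Lemma~\ref{lem:diameter}. Hubs pay nothing, so
consider a buyer $u$ that deviates to a smaller set $S$.

\textbf{Connector or terminal.}
Here $|S|\le t-1$ and $u$ carries no class. So some class $i$ is carried
neither by $u$ nor by a member of $S$.

\textbf{Relay.}
Here $|S|\le t-2$ and $u$ carries one class. Again such a class $i$ exists.

In both cases take a fresh symbol $p$. By Lemma~\ref{lem:fresh}, the
terminals for $(p,i)$ are now at distance at least $R+1$ from $u$, so $u$ is
infeasible.
\end{proof}

\begin{remark}\label{rem:relays}
In a graph of diameter at most $R$, the neighbourhood of any vertex is
$(R-1)$-dominating. If the graph is bipartite, so is the pair of endpoints of
any edge. By \eqref{eq:dom}, an equilibrium that is bipartite or has a vertex
of degree two therefore costs at most three times the optimum. This is why
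the subdivided double cover of~\cite{Schlegel} cannot be used directly. The
relays supply the necessary odd cycles.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $R\ge5$; the other cases are in Appendix~\ref{app:small}. Suppose that
some $t$-fresh frame has $2n_0\le n$. As $n-n_0\ge|U|$, we can complete $G$
to exactly $n$ vertices with terminals. They buy $t(n-n_0)\ge tn/2$ edges, so
$\PoAmax(n,R)\ge t/2$. We use two frames. If the value of $t$ chosen below is
less than $5$, the claimed bound follows from $\PoAmax\ge1$, for small enough
$c$.

First take $H_{a,D}$ with $a=(k+5)t$. By \eqref{eq:size},
$n_0\le a^{k+C_1}$ for an absolute constant $C_1$. So we may choose
\[
 t=\Bigl\lfloor\frac{n^{1/(k+C_1+1)}}{k+5}\Bigr\rfloor.
\]
Since $k\le\log_2R+1$, this gives the first term of the maximum.

Second, take a torus, as Alon et al.~\cite{ADHL} do for swap equilibria. Let
$V(H)=\mathbb Z_{2D}^{2t}$, join distinct vertices whose coordinates all
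differ by at most $1$, and make every vertex a pole. The distance is the
largest cyclic distance in a coordinate, so the diameter is $D$. Given at
most $t$ vertices, a pole is at distance $D$ from all of them if its $i$-th
coordinate is antipodal to that of the $i$-th vertex. At least $t$
coordinates remain free, so there are at least $2^t>4t$ such poles. Now
\eqref{eq:size} gives $2n_0\le R^{C_2t}$ for an absolute constant $C_2$. We
may choose $t=\lfloor\log n/(C_2\log R)\rfloor$, which gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Use the frame $H_{a,D}$ with $a=2(k+4)t(tR+1)$, and suppose that
$n\ge n_0(|U|+1)$. Give each target $m=\lfloor(n-n_0)/|U|\rfloor\ge n_0$
terminals, and reach $n$ vertices by duplicating a connector. The number of
non-terminals is then $n_1\le n_0+|U|\le2m$. Finally, let each relay drop the
edge to one of its default neighbours, so that it buys $t-2$ edges.

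\textbf{Feasibility.}
Lemmas~\ref{lem:levels}, \ref{lem:routes} and~\ref{lem:fresh} are unaffected.
So is the proof of Lemma~\ref{lem:diameter}, except for the distance from a
relay to the terminals of the class it dropped. That distance is at most
$R+1$, through any adjacent hub. The relay is within distance $R-1$ of the
equally many terminals of its own class. Hence every player has total
distance at most $Rn$.

\textbf{Deviations.}
Let a buyer $u$ deviate to a smaller set $S$. If $u$ is a connector or a
terminal, some class is carried by no member of $S$. If $u$ is a relay, then
$|S|\le t-3$, and at least two classes are carried neither by $u$ nor by a
member of $S$. Fix a fresh symbol $p$ and one terminal for each of
$(p,1),\dots,(p,t)$. In both cases, Lemma~\ref{lem:fresh} shows that their
distances from $u$ sum to at least $tR+1$. The total distance of $u$ is
therefore at least
\[
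 m\bigl(a-(k+4)t\bigr)(tR+1)=Rm|U|+\frac{ma}{2}>Rm|U|+Rn_1=Rn,
\]
because $a>4R$. So $u$ is infeasible, and the profile is an equilibrium.

At least half of the vertices are terminals, so $\PoAsum(n,R)\ge t/2$. By
\eqref{eq:size}, $n_0(|U|+1)\le a^{k+C_3}$ for an absolute constant $C_3$,
and $a\le4(k+4)Rt^2$. We may thus choose
\[
 t=\Bigl\lfloor\Bigl(\frac{n^{1/(k+C_3)}}{4(k+4)R}\Bigr)^{1/2}\Bigr\rfloor,
\]
and the bound is again trivial if $t<5$. For the last assertion, put
$x=\log_2R$ and $L=\log_2n$. The logarithm of the bound is
$L/(2x+C)-x/2-O(\log x)$, which is $\Omega(L/x)$ when $x\le(1-\delta)\sqrt L$
and $L\to\infty$.
\end{proof}

\section{Open problems}\label{sec:discussion}

We have not determined the exponent for any individual $R\ge3$, and we made
no attempt to optimise $C$. Is Proposition~\ref{prop:upper} tight up to
logarithmic factors for every fixed $R$? Already for $R=3$, the exponent
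could be anywhere between $1/3$ and $1/2$.

Second, Hanoi frames need an alphabet larger than $\log R$. They give
$n^{\Theta(1/\log R)}$ only while $\log R$ is below a small multiple of
$\log n/\log\log n$. Beyond that, our lower bound is the logarithm of the
upper bound. By Theorem~\ref{thm:equilibrium} and \eqref{eq:size}, a
$t$-fresh frame with $t^{O(\log D)}$ vertices and symbols, for all $t\ge5$,
would close this gap.

Finally, our exponent for \SumBD{} is asymptotically half of the exponent for
\MaxBD. The loss arises because one distant edge shortens many distances, so
the alphabet must be larger than $t^2$. We do not know whether the two games
really differ in this way.

\appendix
\section{Hanoi frames}\label{app:hanoi}

We prove Lemma~\ref{lem:hanoi}. Let $H_{a,0}$ be a single vertex, which is
the pole of all $a$ symbols. For $D=2D'+\beta\ge1$ with $\beta\in\{0,1\}$,
take one copy $H^p$ of $H_{a,D'}$ for each symbol $p$. For each pair of
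distinct symbols $p,q$, connect pole $q$ of $H^p$ to pole $p$ of $H^q$: by an
edge if $\beta=1$, and by identifying them if $\beta=0$. The new pole $z_p$
is pole $p$ of $H^p$. For $D=2^k-1$ this is a Sierpi\'nski graph of
Klav\v{z}ar and Milutinovi\'c~\cite{KM}, and it is the block obtained from a
graph of~\cite{LLM} by fixing the first symbol. The identifications only
serve to reach the other values of $D$. We use induction on $D$, and also
show that the poles of distinct symbols are at distance $D$.

\textbf{Size and diameter.}
The recursion has depth $k$, so there are at most $a^k$ vertices. The graph
$H_{a,1}$ is complete. After that, poles have degree $a-1$ and take part in
at most one connection, so all degrees are at most $2a-2$. Any two copies are
directly connected, so the diameter is at most $2D'+\beta=D$.

\textbf{Distances to poles.}
Fix a symbol $q$. For $w\in H^p$, let $\ell(w)$ be $D'$ minus the distance
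within $H^p$ from $w$ to pole $q$ of $H^p$. Put $g(w)=\ell(w)$ if $p\ne q$,
and $g(w)=\ell(w)+D'+\beta$ if $p=q$. By induction, $g$ vanishes at both ends
of a connection between two copies other than $H^q$. At the connection
between $H^p$ and $H^q$, its values are $D'$ and $D'+\beta$. So $g$ is well
defined and changes by at most $1$ along an edge. Since $g(z_q)=D$, every
vertex with $g(w)=0$ is at distance $D$ from $z_q$. This includes $z_p$ for
$p\ne q$. Moreover, by induction, a vertex $w\in H^p$ has $\ell(w)>0$ for at
most $k-1$ symbols $q$. So it has $g(w)>0$ for at most $k$ symbols.\qed

\section{The bounds \texorpdfstring{$R=4$ and $R=3$}{R=4 and R=3}}
\label{app:small}

\textbf{The bound $R=4$.}
Take $D=0$ and the frame $H_{a,0}$ with $a=4t+1$, which is $t$-fresh. Omit
the terminals. Instead, for each $j$ and $e\in U_j$, add one extra hub, the
\emph{corner} of $e$, which has label $\sigma_e$ and carries class $j$.
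Define relays and connectors as before, allowing corners in the roles of
$y$, $x$ and $x'$. Lemmas~\ref{lem:levels} and~\ref{lem:fresh} hold with
corners in place of terminals.

Lemma~\ref{lem:routes} now holds for $T\in\{2,3,4\}$, provided that for $T=2$
the two ends carry different classes and are not corners. Indeed,
\eqref{eq:route} becomes $\mu_s=\max\{0,\mu-s,\mu'-(T-s)\}$. Each end
contributes at most two marks, at most one of them of height $2$ or more.
Height $3$ occurs only next to a corner, and for $T\ge3$ no step is next to
both ends. So $\sigma_s$ is light, and the rest of the proof is unchanged.

The diameter is at most $4$, by the following cases.
\begin{enumerate}
\item For two hubs, use $T=4$.
\item For a buyer and a hub that is not a corner, use a default neighbour and
$T=3$.
\item For two buyers, use default neighbours of different classes and $T=2$.
\item For a buyer and the corner of $e\in U_j$, let $x$ be the buyer or its
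neighbour that carries class $j$. Both $x$ and the corner have level at least
$1$ on $U_j$ and at most $3$ elsewhere, so we may use $T=3$.
\end{enumerate}
The proof of Theorem~\ref{thm:equilibrium} now applies. We have
$n_0\le t^{O(1)}$, and duplicates of a connector bring the graph to any order
$n\ge2n_0$. Hence $\PoAmax(n,4)\ge t/2$ with $t=n^{\Omega(1)}$. This is the
bound of Theorem~\ref{thm:max}, after adjusting $c$ and $C$.

\medskip
\textbf{The bound $R=3$.}
Here we use polarity graphs, known from the degree--diameter
problem~\cite{Delorme}. Let $q\ge8$ be an odd power of $2$. By a theorem of
Tits~\cite{Tits}, there is a generalized quadrangle of order $q$ with a
polarity. That is, there are $n=(q+1)(q^2+1)$ points and $n$ lines with the
following properties. Each line has $q+1$ points, each point is on $q+1$
lines, and two points share at most one line. A point off a line is collinear
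with exactly one point of that line. There is a bijection $\pi$ from points
to lines such that $x\in\pi(y)$ if and only if $y\in\pi(x)$. Write $y^\perp$
for the set of points collinear with $y$, including $y$. The axioms give
$|x^\perp\cap y^\perp|=q+1$ for $x\ne y$.

Join distinct points $x,y$ when $x\in\pi(y)$. All degrees are $q$ or $q+1$.
Using an Euler tour, assign the edges to buyers so that nobody buys more than
$q/2+1$. Given points $u,z$, some $x\in\pi(u)$ lies on a line $\pi(y)$
through $z$. The sequence $u,x,y,z$ shows that the diameter is at most $3$.
Every point within distance $2$ of $y$ lies in $y^\perp\cup\pi(y)$.

Suppose that $u$ replaces its purchases $O$ by a smaller set $S$. Put
$\ell=\pi(u)$, $K=O\setminus S$ and $\kappa=|K|$, so that
$1\le\kappa\le q/2+1$. The new neighbours of $u$ are at most $\kappa-1$
points off $\ell$, and at most $q$ points of $\ell\setminus(K\cup\{u\})$. Let
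$Y$ be the set of the $\kappa q^2$ points off $\ell$ that are collinear with
a point of $K$. We count the members of $Y$ within distance $2$ of a new
neighbour $y$.

If $y\notin\ell$, there are at most $\kappa(q+1)$ in $y^\perp$ and at most
$q+1$ on $\pi(y)$. If $y\in\ell$, there are none in $y^\perp$, and $\pi(y)$
is a line through $u$ other than $\ell$. At most one such line meets $\ell$
in $K$, and it contains at most $q$ members of $Y$. Each of the others
contains at most $\kappa$. Counting $u$ itself as well, the total is at most
\[
 (\kappa^2-1)(q+1)+q+q\kappa+1=\kappa\bigl(\kappa(q+1)+q\bigr)<\kappa q^2,
\]
since $q\ge8$. So some member of $Y$ is at distance at least $4$ from $u$
after the deviation. The profile is therefore an equilibrium. It has at least
$qn/2$ edges, and $\PoAmax(n,3)>q/2=\Omega(n^{1/3})$.\qed

\end{document}
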